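\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\polylog}{polylog}

\title{Optimal Domain Sparsification under Entropic Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how far the domain of an entropically independent distribution can be sparsified. Let $\mu$ be a $(1/\alpha)$-entropically independent distribution on $k$-subsets of $[n]$ whose marginals are approximately known. Anari, Derezi\'nski, Vuong and Yang reduced sampling from $\mu$ to sampling under an external field with $O(n^{1-\alpha}k^{2\alpha})$ nonzero entries. For every fixed $\alpha$ we give an explicit threshold $t_*(n,k,\alpha)$. One field of size $t_*\polylog n$ suffices. When $k$ and $n/k$ are at least polylogarithmic, polynomially many adaptive fields of size $t_*/\polylog n$ do not.

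For $\alpha=1$ the threshold is $k^{3/2}$ instead of $k^2$. When $n$ exceeds a suitable power of $k$, it is $n^{1-\alpha}k^{\alpha+1/b}$ for an explicit integer $b=b(\alpha)$. This improves the earlier bound by a power of $k$ for every $\alpha$ other than $1/2,1/3,1/4,\dots$, and at those values the earlier bound is optimal.
\end{abstract}

\section{Introduction}

Domain sparsification speeds up sampling by discarding most of the ground set. Given a distribution $\mu$ on $\binom{[n]}k$, one draws a sparse vector $\lambda\in\mathbb R_{\ge0}^n$ and runs a base sampler on
\[\lambda\star\mu(S)\propto\mu(S)\prod_{i\in S}\lambda_i.\]
How sparse can $\lambda$ be if the result should still follow $\mu$?

As an example, let $S$ be the vertex set of $k/2$ random edges of a hidden perfect matching on $[n]$. A random set of $t$ vertices spans about $t^2/n$ edges, so it contains a possible outcome once $t\gg\sqrt{nk}$. But the number of edges fluctuates by only $t/\sqrt n$. Planting $S$ in the random set therefore remains noticeable until $t\simeq k\sqrt n$. Below this second threshold, a typical random set gives the matching far less than its expected weight. If the matching is just one component of a mixture, sparsification will almost always miss that component.

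We show that this detection threshold governs domain sparsification, and we compute its largest value over all $(1/\alpha)$-entropically independent distributions. Anari, Derezi\'nski, Vuong and Yang \cite{ADVY} proved that domain size $n^{1-\alpha}\operatorname{poly}(k)$ suffices for this class. Their proof gives $O(n^{1-\alpha}k^{2\alpha})$, and their lower bounds address the exponent of $n$.

Put $m=1/\alpha$ and $d=\lfloor m\rfloor$, and define
\[
h_j=\max\Big\{1,\ \alpha j,\ 1+\frac{(j-d)(d+1-m)}d\Big\},\qquad
t_*=n\cdot\min\Big\{1,\ \max_{j\ge2}\big(k\,(k/n)^{h_j}\big)^{1/j}\Big\}.
\]
The $j$th term is the detection threshold when $S$ consists of $k/j$ independent groups of $j$ elements, each with $(n/k)^{h_j}$ possible values. Only $j\le b$ matters, where $b$ is the least $j\ge2$ with $h_j=\alpha j$. Explicitly, $b=\max\{2,m\}$ if $m$ is an integer, and $b=\lceil d/(1-\alpha)\rceil$ otherwise.

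\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1]$ and let $\mu$ be $(1/\alpha)$-entropically independent. Suppose we have estimates $\hat q_i\ge\Omega(\PP_\mu[i\in S])$ with $\sum_i\hat q_i=k$, and can draw $i$ with probability $\hat q_i/k$. Let $\epsilon\in(0,1/4]$.
\begin{enumerate}
\item We can generate a random $\lambda$ with at most $t=t_*\epsilon^{-2}\polylog n$ nonzero entries, in expected time $t\polylog n$, such that a sample of $\lambda\star\mu$ has law within total variation distance $\epsilon$ of $\mu$. For $\alpha=1$ we can take $t=O(k^{3/2}/\epsilon)$.
\item If $\alpha<1$, then starting from any set in the support, the same accuracy is reached after $O(\log^6n\log(1/\epsilon))$ successive samples from fields with $t_*\polylog n$ nonzero entries in expectation.
\end{enumerate}
\end{theorem}

If $\lambda\star\mu$ is undefined, the sampler returns a failure symbol, which counts towards the error.

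\begin{theorem}\label{thm:lower}
For each $\alpha\in(0,1]$ there is $C$ such that the following holds for large $n$ and $\log^Cn\le k\le n/\log^Cn$. Suppose an algorithm receives the exact marginals of $\mu$ and draws samples from $\lambda\star\mu$ for at most $n^{\log n}$ adaptively chosen fields, each with at most $t_*/\log^Cn$ nonzero entries. Then for some $(1/\alpha)$-entropically independent $\mu$, its output is at total variation distance at least $1/5$ from $\mu$.
\end{theorem}

These theorems identify the best possible factor $\operatorname{poly}(k)$ in the theorem of \cite{ADVY}.

\begin{corollary}
If $n\ge k^{C(\alpha)}$, then $t_*=n^{1-\alpha}k^{\alpha+1/b}$. The least $c$ such that $t_*\le n^{1-\alpha}k^c$ for all $n\ge k$ is $2\alpha$ for $\alpha\le1/2$, and $\alpha+\alpha^2/(3\alpha-1)$ for $\alpha\ge1/2$.
\end{corollary}
\begin{proof}
The first claim holds because $h_j>\alpha j$ for $2\le j<b$. Since $\min\{1,x\}\le x^{\alpha j/h_j}$ and $h_j\ge h_2=\max\{1,3-m\}$, we have $t_*\le n^{1-\alpha}k^{\alpha+\alpha/h_2}$. Equality holds at $n=k^{1+1/h_2}$.
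\end{proof}

\subsection{Applications}

We evaluate the threshold in three cases, omitting the minimum with $n$.

\begin{example}
For $\alpha=1$ we get $k^{3/2}$ in place of $k^2$. This class contains all distributions with a log-concave generating polynomial \cite{AJKPV}. By \eqref{eq:EI} below, it also contains every mixture of such distributions with common marginals.
\end{example}

\begin{example}
For $\alpha=1-1/r$ with an integer $r\ge3$, we get $\max\{k^{3/2}(n/k)^{1/(2r-2)},\ kn^{1/r}\}$ in place of $k^{2-2/r}n^{1/r}$.
\end{example}

\begin{example}
For $\alpha=1/r$ with an integer $r\ge2$, we get $n^{1-\alpha}k^{2\alpha}$. Monomers of fixed-size matchings and nonsymmetric determinantal point processes have $\alpha=1/2$ \cite{Ana}. A polynomial improvement over $k\sqrt n$ for them must therefore use more than entropic independence and first-order marginals.
\end{example}

\subsection{Related Work}

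\subsubsection*{Intermediate Sampling}
Intermediate sampling was developed for determinantal point processes \cite{Der}. It was extended to log-concave polynomials in \cite{AD} and to entropic independence in \cite{ADVY}. Our algorithms are versions of theirs in which elements are kept independently; the analysis is new. Size $k^{3/2}$ was previously obtained for spanning trees \cite{DKPRS}. Anari, Liu and Vuong \cite{ALV} reached nearly linear size for strongly Rayleigh distributions, using polylogarithmically many calls. They also observed that the partition function of a subsampled partition matroid stops concentrating below $k^{3/2}$. Our lower bound for $\alpha=1$ builds on that example, and shows that their theorem does not extend to all $1$-entropically independent distributions.

\subsubsection*{Spread Measures and Decompositions}
Fixing elements until the remaining measure is spread is standard in work on sunflowers \cite{ALWZ}. Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} studied spread measures through a planted model and a second moment. Our decomposition follows the strategy of Austin \cite{Aus}, who splits a measure into concentrated components and pays for each split with an information-theoretic potential.

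\subsection{Overview of Techniques}

We must show that the union of $S\sim\mu$ with a sparse random set is close to a product measure. Equivalently, this noisy set should be of little help in predicting whether a further element lies in $S$. The difficulty is that entropic independence need not survive conditioning or restriction.

We split $\mu$ into components by solving a variational problem. In each component, any substantial success in predicting an element $y$ can be attributed to one small subset of $S$ containing $y$. There are only $k$ such subsets, one for each $y\in S$, and an entropy argument limits their contribution. This is where $h_j$ arises. The error in this estimate is a small multiple of the information spent on the decomposition. In turn, the estimate gives a cheaper decomposition at a slightly larger noise level. After a constant number of rounds the error is negligible.

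For the lower bound, we hide sparse random hypergraphs in one component of a mixture.

\section{Preliminaries}

Logarithms are natural, $\alpha$ is fixed, and $n$ is large. Throughout,
\[\ell=\log n,\qquad \gamma=1/(4\ell),\qquad M=\ell^4,\qquad\Lambda=M^3.\]
The letter $C$ denotes constants depending only on $\alpha$ and the quality of the marginal estimates, and $L$ denotes quantities of the form $\ell^C$. Both may change from line to line. We write $X_x=\one[x\in S]$ and $q_x=\E_\mu X_x$.

\subsection{Relative Entropy and Noise}

We write $\Ent$ for Shannon entropy; for a number $\epsilon$, $\Ent(\epsilon)$ is the binary entropy. Besides the chain rule, convexity, data processing and Pinsker's inequality, we use
\begin{align}
\E_PF&\le\KL(P\|Q)+\log\E_Qe^F,\label{eq:DV}\\
|\E_PF-\E_QF|^2&\le2\KL(P\|Q)\,(\E_PF^2+\E_QF^2).\label{eq:hel}
\end{align}
The second follows from Cauchy--Schwarz and $\sum(\sqrt P-\sqrt Q)^2\le\KL(P\|Q)$. A \emph{decomposition} is a finite mixture $P=\E_UP^U$. It satisfies
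\begin{equation}\label{eq:mix}
\E_U\KL(P^U\|Q)=\KL(P\|Q)+\E_U\KL(P^U\|P).
\end{equation}
The last term is $\Ent(U)$ when $U$ is a function of the sample. In particular, if $P'$ is $P$ conditioned on an event of probability $1-\epsilon$, then $(1-\epsilon)\KL(P'\|Q)\le\KL(P\|Q)+\Ent(\epsilon)$.

For $\nu\ll\mu$, let $H(\nu)=\KL(\nu\|\mu)$, and let $R(\nu)$ be the set of elements with $\nu$-marginal $1$.

\begin{lemma}\label{lem:levels}
Every $\nu\ll\mu$ has a decomposition with $\nu^U\le e^{K_U}\mu$, where $K_U\ge1$ and $\E K_U\le(1+\gamma/2)H(\nu)+\ell/2$.
\end{lemma}

Let $W_p$ contain each element independently with probability $p$. We couple these sets so that $W_{p'}$, for $p'>p$, is the union of $W_p$ and an independent set of the same kind. Put $T_p=S\cup W_p$, and let $\nu_p$ be its law when $S\sim\nu$. Let $\pi_p$ be the product measure with marginals $p+(1-p)q_x$. Adding noise takes $(\nu_p,\pi_p)$ to $(\nu_{p'},\pi_{p'})$. For Bernoulli laws and $s\le1/2$, the bound $\KL\le\chi^2$ gives
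\begin{equation}\label{eq:ber}
\KL\big(p+(1-p)v\,\big\|\,p+(1-p)s\big)\le2(v-s)^2/p.
\end{equation}

\begin{lemma}\label{lem:smooth}
If $\psi$ takes values in $[e^{-M},1]$, then $\E\log\E[\psi(W_{\Lambda p})\mid W_p]\ge\log\E\psi(W_{\Lambda p})-1$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:missing}.

\subsection{Entropic Independence}

The distribution $\mu$ is \emph{$(1/\alpha)$-entropically independent} if every $\nu$, with marginals $a_x$, satisfies $\sum_xa_x\log(a_x/q_x)\le mH(\nu)$. Let $g_\mu(z)=\E_\mu\prod_{x\in S}z_x$. By \cite{AJKPV}, the definition is equivalent to the first inequality in
\begin{equation}\label{eq:EI}
g_\mu(z)\le\Big(\frac1k\sum_xq_xz_x^m\Big)^{\alpha k}\le\exp\Big(\alpha\sum_xq_x(z_x^m-1)\Big)\qquad(z\in\mathbb R^n_{\ge0}).
\end{equation}
Suppose $q_x\le q\le e^{-2}$ for all $x$. The sum in the definition equals $\sum_x(a_x\log(a_x/q_x)-a_x+q_x)$, whose terms are nonnegative. Bounding them one at a time gives, for any $0\le s_x\le a_x$,
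\begin{equation}\label{eq:marg}
\sum_xs_x\log\frac{s_x}{eq}\le mH(\nu),\qquad|R(\nu)|\le mH(\nu),\qquad\sum_x\frac{(a_x-q_x)^2}{2\max\{a_x,q\}}\le mH(\nu).
\end{equation}

\section{Intermediate Sampling Algorithm}

\subsection{Isotropic Transformation}

As in \cite{AD,ADVY}, replace $i$ by $n_i=\lceil n\hat q_i/k\rceil$ copies, and let each sampled element choose a uniform copy. The new ground set has between $n$ and $2n$ elements, with marginals $O(k/n)$. Convexity of $z^m$ shows that \eqref{eq:EI} is preserved. Restricting to a set $T$ of copies amounts to applying the field $\lambda_i=|T\cap\{\text{copies of }i\}|/n_i$ to the original distribution.

To draw a uniform copy, propose $i$ with probability $(n\hat q_i/k+1)/(2n)$, accept with probability $n_i/(n\hat q_i/k+1)$, and choose one of its copies. A proposal is accepted with probability at least $1/2$ overall. So $W_p$ can be generated in time nearly linear in its size.

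For the rest of this section we assume $q_x\le q=C_0k/n$ for a constant $C_0\ge1$. We may assume $q\le e^{-2}$, since otherwise the whole ground set is small enough. Put
\[p_*=\max_{j\ge2}(kq^{h_j})^{1/j}.\]
Then $n\min\{1,p_*\}=O(t_*)$, $p_*\ge q\sqrt k$ and $p_*\ge q^\alpha k^{1/b}$.

\subsection{Domain Sparsification via Undetectable Planting}

Our main estimate says that above density $p_*$, the planted set cannot be detected.

\begin{lemma}\label{lem:key}
Let $\alpha<1$. There is $C$ such that, for $\ell^Cp_*\le p\le1/2$ and every distribution $\nu\le e^K\mu$,
\[\KL(\nu_p\|\pi_p)\le(1-3\gamma)K+\ell^Cp_*/p.\]
\end{lemma}

We prove it in Section~\ref{sec:key}. For $\alpha=1$ a second moment is enough.

\begin{lemma}\label{lem:one}
If $\alpha=1$ and $8q\le p\le1/2$, then $\KL(\mu_p\|\pi_p)\le Ckq^2/p^2$.
\end{lemma}
\begin{proof}
Let $S,S'\sim\mu$ be independent, and put $u_x=\frac{1-p}{(p+(1-p)q_x)(1-q_x)}\le2/p$. Then
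\[e^{\KL(\mu_p\|\pi_p)}\le\E_{\pi_p}(\mu_p/\pi_p)^2=\E\prod_x\big(1+u_x(X_x-q_x)(X'_x-q_x)\big).\]
Fix $S$ and set $y_x=u_x(X_x-q_x)$, so $|q_xy_x|\le1/4$. The product is $\prod_x(1-q_xy_x)\prod_{x\in S'}z_x$, where $z_x=1+y_x/(1-q_xy_x)\ge0$. By \eqref{eq:EI}, the logarithm of its mean over $S'$ is at most
\[\sum_x\Big(\log(1-q_xy_x)+\frac{q_xy_x}{1-q_xy_x}\Big)\le C\sum_x(q_xy_x)^2\le Ckq^2/p^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $p=Lp_*/\epsilon^2$, or $p=Cq\sqrt k/\epsilon$ if $\alpha=1$. If $p>1/4$, keep the whole ground set. Otherwise draw $T=W_{2p}$ and sample from $\one_T\star\mu$. We declare failure if $|T|>8np$, which has probability at most $\epsilon/3$.

Let $W$ contain $x$ independently with probability $w_x=(2p-q_x)/(1-q_x)\ge p$. The extra noise that turns $T_p$ into $S\cup W$ turns $\pi_p$ into the law of $W_{2p}$. By the two lemmas above, we may therefore replace $T$ by $S\cup W$ at a cost of $\epsilon/3$.

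The posterior of $S$ given $T=S\cup W$ is proportional to $\mu(S)\one[S\subseteq T]\prod_{x\in S}w_x^{-1}$, and a posterior sample has law $\mu$. The distribution $\one_T\star\mu$ is this posterior reweighted by
\[f(S)=\exp\Big(\sum_x(X_x-q_x)\log\frac{w_x}{2p}\Big).\]
Reweighting any law $P$ by $f$ moves it by at most $\E_P|f-1|$ in total variation. So the remaining error is at most $\E_\mu|f-1|$. Jensen's inequality gives $\E_\mu f\ge1$. Since $|\log(w_x/2p)|\le q/p$, \eqref{eq:EI} gives $\E_\mu f^2\le\exp(Ckq^2/p^2)$. Hence $\E_\mu|f-1|\le Cq\sqrt k/p\le\epsilon/3$.
\end{proof}

Theorem~\ref{thm:main}(2) follows from the next consequence of Lemma~\ref{lem:key}, proved in Section~\ref{sec:missing}.

\begin{proposition}\label{prop:mix}
Let $\alpha<1$ and $\ell^Cp_*\le p\le1/2$, with $C$ large. The chain that moves from $S$ to a sample of $\one_{S\cup W_p}\star\mu$ is within distance $\epsilon$ of $\mu$ after $O(\ell^6\log(1/\epsilon))$ steps, from every state in the support.
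\end{proposition}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Write $\bar p$ for the density in the lemma. Let $\zeta=\min\{1/(2b),(1+\alpha-h_2)/2\}$, which is positive since $\alpha+m>2$, and let $J=\lceil1/\zeta\rceil$. Set
\[
\sigma=e^2q^\alpha,\quad\theta=4e\sigma,\quad p_0=\bar p\,\Lambda^{-2J-3},\quad\xi=\frac{p_*}{p_0},\quad\eta=\frac\theta{p_0},\quad\delta=\ell^{C_1}k^\zeta\eta.
\]
The constant $C_1$ is chosen in Step 5, and no earlier $C$ or $L$ depends on it. By enlarging the constant in the lemma, we can make $\xi$ smaller than any fixed power of $1/\ell$. From $p_*\ge q^\alpha k^{1/b}$, $p_*^2\ge kq^{h_2}$ and $q\le k^{-1/2}$ we get
\begin{equation}\label{eq:par}
k\eta^b\le C\xi,\qquad\eta\le C\xi k^{-2\zeta},\qquad\eta\,kq/p_0\le C\xi k^{-\zeta}.
\end{equation}
So we may assume $1/n\le q\le\theta\le\eta\le\delta\le\ell^{-7}k^{-\zeta}$. Below, all densities lie in $[p_0,\bar p]$.

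\subsubsection*{Step 1: A variational decomposition}

A \emph{predictor} at density $p$ is a collection of functions $s_y(T_p\cap[y-1])\in[0,\theta]$. Define
\begin{align*}
\Phi_p(\nu)&=\KL(\nu_p\|\pi_p)+|R(\nu)|\log(p/\sigma),\\
\cV_p(\nu)&=\frac1p\max_s\sum_y\E_\nu\big[(X_y-q_y)^2-(X_y-s_y)^2\big].
\end{align*}
Both are nonnegative and convex in $\nu$. The optimal predictor is $s^\nu_y=\min\{v^\nu_y,\theta\}$, where $v^\nu_y=\E_\nu[X_y\mid T_p\cap[y-1]]$, taken to be $0$ on null events. Since $s^\nu_y$ is the projection of $v^\nu_y$ onto $[0,\theta]$, every predictor satisfies
\begin{equation}\label{eq:proj}
\E_\nu\big[(X_y-s_y)^2-(X_y-s^\nu_y)^2\big]\ge\E_\nu(s^\nu_y-s_y)^2.
\end{equation}
Fix $p$. Using predictors at density $\Lambda p$, put $\Gamma(\nu',\nu)=\frac1{\Lambda p}\sum_y\E_{\nu'}(s_y^{\nu'}-s_y^\nu)^2$.

\begin{lemma}\label{lem:dec}
Let $u,\beta\ge0$. Every $\nu^0\ll\mu$ has a decomposition maximizing the mean of $\Phi_p+u\cV_{\Lambda p}-\beta H$. Each of its components $\nu$ satisfies, for all $\nu'\ll\nu$,
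\begin{equation}\label{eq:reg}
\KL(\nu'_p\|\nu_p)+|R(\nu')\setminus R(\nu)|\log(p/\sigma)+u\Gamma(\nu',\nu)\le\beta\KL(\nu'\|\nu).
\end{equation}
\end{lemma}
\begin{proof}
The objective is bounded and upper semicontinuous on a simplex. A maximizer exists by Carath\'eodory's theorem and compactness. Split a component as $\nu=\epsilon\nu'+(1-\epsilon)\nu''$ with $\epsilon$ small. Then $R(\nu'')\supseteq R(\nu)$ and $\KL(\nu''\|\nu)=O(\epsilon^2)$. Use the predictor $s^{\nu'}$ for $\nu'$ and keep $s^\nu$ for $\nu''$. By \eqref{eq:mix} and \eqref{eq:proj}, the objective of this component increases by at least $\epsilon$ times the left side minus the right side of \eqref{eq:reg}, less $O(\epsilon^2)$. Let $\epsilon\to0$.
\end{proof}

Call $\nu$ \emph{flat} if \eqref{eq:reg} holds with $(u,\beta)=(0,1)$, and \emph{regular} if it holds with $(u,\beta)=(1/\delta,1-\gamma)$. Regular measures are flat.

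\begin{lemma}\label{lem:flat}
Let $\nu$ be flat.
\begin{enumerate}
\item If $A\cap R(\nu)=\emptyset$, then $\PP_\nu[A\subseteq S]\le\theta^{|A|}$.
\item If $I\subseteq[n]$ and $y\notin I\cup R(\nu)$, then $\E_\nu[X_y\mid T_{\Lambda p}\cap I]\le\theta$ except with probability $e^{-M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho\ge1$ be the maximum of $\PP_\nu[A\subseteq S]p^{-|A|}$ over $A$ disjoint from $R(\nu)$. Take $\nu'=\nu(\cdot\mid A\subseteq S)$ in \eqref{eq:reg}. Since $\KL(\nu'_p\|\nu_p)\ge-\log\PP_\nu[A\subseteq T_p]$,
\[\PP_\nu[A\subseteq S]\le(\sigma/p)^{|A|}\,\PP_\nu[A\subseteq T_p]\le(2\sigma)^{|A|}\rho.\]
As $2\sigma<p$, the maximum is attained only at $A=\emptyset$. So $\rho=1$, proving the first claim.

For the second, assume $\E_\nu X_y>0$, and let $\mathcal E$ be the exceptional event. Put $\psi=\max\{\one_{\mathcal E},e^{-M}\}$, $G=\E[\psi\mid T_p]$, $\Psi=\E[\psi\mid S]$ and $Z=\E_\nu X_y\psi$. The measure $\nu'=\nu X_y\Psi/Z$ has $y\in R(\nu')$ and $\KL(\nu'\|\nu)=\E_{\nu'}\log\Psi-\log Z$. The function $G$ does not depend on coordinate $y$. So \eqref{eq:DV} and Lemma~\ref{lem:smooth} give
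\[\KL(\nu'_p\|\nu_p)\ge\E_{\nu'}\log G-\log\E_\nu\big[\one[y\in T_p]G\big]\ge\E_{\nu'}\log\Psi-1-\log(Z+p\E_\nu\psi).\]
Flatness yields $Z\le(e\sigma/p)(Z+p\E_\nu\psi)$, hence $Z\le\frac\theta2(\PP[\mathcal E]+e^{-M})$. But $Z\ge\theta\,\PP[\mathcal E]$.
\end{proof}

\subsubsection*{Step 2: Concentration in a regular component}

Let $\partial_x\psi(T)=\psi(T\cup\{x\})-\psi(T)$ and $\partial_A=\prod_{x\in A}\partial_x$. Then $\psi(T\cup Q)=\sum_{A\subseteq Q}\partial_A\psi(T)$.

\begin{lemma}\label{lem:conc}
Let $\nu$ be regular, and let $\psi$ be a function of $T_{\Lambda^2p}$ with $|\psi|\le1$. Put $w(A)=(\E_\nu(\partial_A\psi)^2)^{1/2}$. With probability at least $1-n^{-10}$ over $S\sim\nu$,
\[\big|\E[\psi\mid S]-\E_\nu\psi\big|\le\ell^2\sqrt\delta\,w(\emptyset)+\sum_{i=1}^k\ell^{3i}\max_{A\subseteq S,\,|A|=i}w(A)+n^{-10}.\]
\end{lemma}
\begin{proof}
Suppose not, and let $\chi=\max\{\psi^2,n^{-30}\}$. There is a collection $\mathcal S$ of violating sets, with $\nu(\mathcal S)\ge n^{-11}$, on which $\E[\psi\mid S]-\E_\nu\psi$ has constant sign and $\E[\chi\mid S]$ varies by a factor of at most $e$.

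\emph{Choosing a flat piece.} Decompose $\nu(\cdot\mid\mathcal S)$ into flat measures $\nu'$ by Lemma~\ref{lem:dec}. Up to an affine function of $\nu'$, the objective is
\[\KL(\nu'_p\|\nu_p)+|R(\nu')\setminus R(\nu)|\log(p/\sigma)-\KL(\nu'\|\nu).\]
This is at most $-\gamma\KL(\nu'\|\nu)$ by regularity, and the trivial decomposition gives at least $-11\ell$. So the mean of $\KL(\nu'\|\nu)$ is at most $44\ell^2$.

Put $p'=\Lambda p$. Call a value of $T_{p'}$ \emph{typical} if the bound of Lemma~\ref{lem:flat}(2) holds for $\nu$ whenever $I=[y-1]$ or $|[n]\setminus I|\le100\ell^2$. Under $\nu$, atypical values have probability at most $e^{O(\ell^3)-M}\le n^{-100}$. By Markov's inequality, some component $\nu'$ has $\KL(\nu'\|\nu)\le100\ell^2$ and gives atypical values probability at most $n^{-80}$. Let $Q=R(\nu')\setminus R(\nu)$. Regularity gives
\[|Q|\le100\ell^2,\qquad\Gamma(\nu',\nu)\le100\ell^2\delta.\]

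\emph{Comparing the noisy laws.} Let $\hat\tau$ be $\nu'_{p'}$ conditioned on being typical, and let $\tau$ be the law of $T_{p'}\cup Q$ under $\nu$. We claim that
\begin{equation}\label{eq:close}
\KL(\hat\tau\|\tau)\le C\ell^2\delta\le1.
\end{equation}
Define a law $\tilde\tau$ sequentially. It always includes $R(\nu')$, and it includes any other $y$ with conditional probability $p'+(1-p')s^\nu_y$. The chain rule, \eqref{eq:ber} and Lemma~\ref{lem:flat}(2) for $\nu'$ give $\KL(\nu'_{p'}\|\tilde\tau)\le2\Gamma(\nu',\nu)+n^{-10}$. By \eqref{eq:mix}, $\KL(\hat\tau\|\tilde\tau)\le C\ell^2\delta$. For $T$ in the support of $\hat\tau$,
\[\tilde\tau(T)\le(p')^{-|Q|}\nu_{p'}(T)\le(1+\theta/p')^{|Q|}\tau(T).\]
The first inequality compares the sequential probabilities, which agree outside $Q$. For the second, reveal $T\setminus Q$ first and then the elements of $Q$ one by one. By typicality, each is present with conditional probability at most $p'+\theta$. Since $\theta/p'\le\delta$, this proves \eqref{eq:close}.

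\emph{Comparing expectations.} Let $\bar w=\sum_{A\subseteq Q}w(A)$, so $\E_\nu\psi(T_{\Lambda^2p}\cup Q)^2\le\bar w^2$. Put $G=\E[\chi\mid T_{p'}]$. The choice of $\mathcal S$, Lemma~\ref{lem:smooth}, \eqref{eq:DV} and \eqref{eq:close} give
\[\log\E_{\nu'}\chi\le\E_{\nu'}\log G+2\le\E_{\hat\tau}\log G+3\le\log\E_\tau G+4\le\log(\bar w^2+n^{-30})+4.\]
Now apply \eqref{eq:hel} to $\hat\tau$ and $\tau$, after adding the remaining noise. We obtain
\[\big|\E_{\nu'}\psi-\E_\nu\psi(T_{\Lambda^2p}\cup Q)\big|\le C\ell\sqrt\delta\,\bar w+Cn^{-15}.\]
Removing $Q$ changes the second expectation by at most $\bar w-w(\emptyset)$. Therefore
\[|\E_{\nu'}\psi-\E_\nu\psi|\le C\ell\sqrt\delta\,w(\emptyset)+2\sum_{\emptyset\ne A\subseteq Q}w(A)+Cn^{-15}.\]
Every $S$ in the support of $\nu'$ contains $Q$, and $Q$ has at most $(100\ell^2)^i$ subsets of size $i$. This contradicts the fact that all these $S$ violate the lemma with the same sign.
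\end{proof}

\subsubsection*{Step 3: Occurrences of a small family}

For a family $\cF$, let $\cF[S]$ consist of its members contained in $S$. Let $\mat(\cF,S)$ be the largest number of pairwise disjoint members of $\cF[S]$.

\begin{lemma}\label{lem:match}
If $\cF$ is a family of $j$-sets, $1\le j\le b$, then $\log\E_\mu e^{\mat(\cF,S)}\le1+C\sqrt{kq^{h_j}|\cF|}$.
\end{lemma}
\begin{proof}
It suffices to show that $\PP_\mu[\mat(\cF,S)\ge r]\ge e^{-2r}$ implies $r^2/|\cF|\le Ckq^{h_j}$, for integers $1\le r\le k$. Condition on this event, obtaining a measure with $H\le2r$. Choose a matching of size $r$ in $\cF[S]$ as a function of $S$, and let $B$ be a uniform member of it.

Fix $0\le a\le j$. Call the $a$ smallest elements of a member its \emph{head}, and let $Y$ be the union of the $r$ heads. Put $u=\Ent(Y)/r$ and $v=\log(|\cF|/r)$.

We first bound the mutual information $I(Y;B)$. Condition on $Y\cap[x-1]$, and let $\rho$ be the conditional probability that $x\in Y$. The event that $x$ lies in the head of $B$ has probability $\rho/r$ and forces $x\in Y$. So the information that $B$ gives about $\one[x\in Y]$ is at least $(\rho/r)\log(1/\rho)\ge(\Ent(\rho)-\rho)/r$. Summing over $x$ gives $I(Y;B)\ge u-a$. Hence
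\begin{equation}\label{eq:head}
0\le\Ent(B\mid Y)-\log r\le v-u+a.
\end{equation}

Given $Y$, let $s_x$ be the probability that the matching covers $x$. Then $s_x=1$ on the head of $B$, and $s_x\ge r\,\PP[B\mid Y]$ on the rest of $B$. Apply \eqref{eq:marg} conditionally on $Y$, and use \eqref{eq:mix} and \eqref{eq:head}:
\[m(2+u)\ge\E\sum_{x\in B}\log\frac{s_x}{eq}\ge j\log\frac1{eq}-(j-a)(v-u+a).\]
That is,
\begin{equation}\label{eq:LP}
(j-a)v+(m-j+a)u\ge j\log(1/q)-C.
\end{equation}
For $a=0$ we have $u=0$, so $v\ge\log(1/q)-C$. For $a=j$, \eqref{eq:head} gives $u\le v+j$, so $v\ge\alpha j\log(1/q)-C$. Since $r^2/|\cF|=re^{-v}$, we are done if $h_j=\max\{1,\alpha j\}$.

Otherwise $j>d$. Take $a=j-d$ and put $\kappa=(m-d)a/d$, so that $h_j=j/d-\kappa$. The inequality $h_j>\alpha j$ gives $a<j/m$, hence $a(m-1)<d$ and $\kappa\le1$. Counting the possible sets $Y$ gives $u\le a\log(k/(qr))+C$. Now \eqref{eq:LP} yields $v\ge h_j\log(1/q)-\kappa\log(k/r)-C$. Thus $re^{-v}\le Ckq^{h_j}$.
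\end{proof}

\begin{lemma}\label{lem:cover}
Let $\nu$ be flat, and let $\cF$ be a family of $j$-sets avoiding $R(\nu)$, where $2\le j\le b$. Then
\[\E_\nu\Big|\bigcup\cF[S]\Big|\le L\Big(1+H(\nu)+\sqrt{\xi p^j|\cF|}\Big).\]
\end{lemma}
\begin{proof}
Start with $Y_0=\emptyset$. For $1\le i\le j$, let $\cF_{r,i}$ consist of the sets $B\setminus Y_r$ of size $i$, with $B\in\cF$. Form $Y_{r+1}$ by adding to $Y_r$ the elements of a maximum matching of each $\cF_{r,i}[S]$. Every member of $\cF[S]$ that is not yet covered gains a covered element. So $Y_j\supseteq\bigcup\cF[S]$.

Since $Y_r\subseteq S$, Lemma~\ref{lem:flat}(1) gives $\E|\cF_{r,i}|\le2^j\theta^{j-i}|\cF|$. Also $kq^{h_i}\theta^{j-i}\le C\xi p^j$. For $i\ge2$ this follows from the definition of $p_*$, and for $i=1$ from $h_1=1$ and \eqref{eq:par}. Comparison with the measure proportional to $n^{-|Y|}$ gives $\Ent(Y_r)\le1+\ell\,\E|Y_r|$. Apply \eqref{eq:DV} and Lemma~\ref{lem:match} conditionally on $Y_r$, and average using \eqref{eq:mix}:
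\[\E|Y_{r+1}|\le C\Big(1+H(\nu)+\ell\,\E|Y_r|+\sqrt{\xi p^j|\cF|}\Big).\]
Iterating $j$ times proves the lemma.
\end{proof}

\subsubsection*{Step 4: Prediction in a regular component}

\begin{lemma}\label{lem:pred}
If $\nu$ is regular, then $\cV_{\Lambda^3p}(\nu)\le L\big(\eta(1+H(\nu))+\xi+\delta kq/p_0\big)$.
\end{lemma}
\begin{proof}
Write $H=H(\nu)$, $R=R(\nu)$ and $a_y=\E_\nu X_y$. Let $s$ be the optimal predictor at density $\Lambda^3p$. Put $\phi_y=s_y-q_y$ and $V^2=\sum_y\E\phi_y^2$. Then $|\phi_y|\le\theta$ and
\begin{equation}\label{eq:V}
\Lambda^3p\,\cV_{\Lambda^3p}(\nu)=2\sum_y\E(X_y-q_y)\phi_y-V^2.
\end{equation}
The terms with $y\in R$ sum to at most $\theta mH$. For the others, write
\[\E(X_y-q_y)\phi_y=(a_y-q_y)\E\phi_y+\E X_y\big(\E[\phi_y\mid S]-\E\phi_y\big).\]
By \eqref{eq:marg} and Lemma~\ref{lem:flat}(1), $\sum_{y\notin R}(a_y-q_y)^2\le2m\theta H$. So the first terms sum to at most $C\sqrt{\theta H}\,V$.

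For the second terms, apply Lemma~\ref{lem:conc} to $\psi_y=\E[\phi_y\mid T_{\Lambda^2p}]$, and call its coefficients $w_y(A)$. The exceptional events and additive errors contribute $O(n^{-9})\le\theta$ in total. We have $w_y(A)\le2^{|A|}\theta$, and $w_y(A)=0$ unless $A\subseteq[y-1]\setminus R$.

Let $p''\ge p$ be the density of the noise added between $\Lambda^2p$ and $\Lambda^3p$. As a function of this noise, $\phi_y$ has $p''$-biased Fourier coefficients $(p''/(1-p''))^{|A|/2}\partial_A\psi_y$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{y,A}p^{|A|}w_y(A)^2\le V^2.
\end{equation}
The terms $w_y(\emptyset)$ therefore contribute at most
\[\ell^2\sqrt\delta\sum_{y\notin R}a_yw_y(\emptyset)\le L\big(\sqrt{\delta kq}+\sqrt{\theta H}\big)V.\]
It remains to bound $\sum_{j\ge2}\ell^{3j}A_j$, where
\[A_j=\E\sum_{y\in S\setminus R}\ \max_{A\subseteq S,\,|A|=j-1}w_y(A).\]
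For $j\ge b$, Cauchy--Schwarz, Lemma~\ref{lem:flat}(1) and \eqref{eq:parseval} give $A_j\le\sqrt{pk\eta^j}\,V$. By \eqref{eq:par} and $\eta\le\ell^{-7}$, these $j$ contribute at most $L\sqrt{\xi p}\,V$.

For $j<b$ and $x>0$, consider the $j$-sets $A\cup\{y\}$ with $y\notin R$ and $w_y(A)>x$. By \eqref{eq:parseval} there are at most $V^2p^{1-j}x^{-2}$ of them. Lemma~\ref{lem:cover} gives
\[A_j\le kn^{-10}+\int_{n^{-10}}^{2^b\theta}L\Big(1+H+\frac{\sqrt{\xi p}\,V}x\Big)dx\le L\big(\theta(1+H)+\sqrt{\xi p}\,V\big).\]
Thus \eqref{eq:V} is at most $L\theta(1+H)+L(\sqrt{\theta H}+\sqrt{\delta kq}+\sqrt{\xi p})V-V^2$. Maximizing over $V$ proves the lemma.
\end{proof}

\subsubsection*{Step 5: Reassembling and iterating}

Let $\pi_p^R$ be $\pi_p$ conditioned on containing $R$, and put $\Delta_p(\nu)=\KL(\nu_p\|\pi_p^{R(\nu)})$. This is nonincreasing in $p$, by data processing.

\begin{lemma}\label{lem:glue}
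For every decomposition of a distribution $\nu\le e^K\mu$,
\[\Phi_p(\nu)\le(1-4\gamma)K+2\E_U\Delta_p(\nu^U)+C\eta\,\E_U|R(\nu^U)|.\]
\end{lemma}
\begin{proof}
Write $R_U=R(\nu^U)\supseteq R_0=R(\nu)$, $\bar\pi=\E_U\pi_p^{R_U}$ and $Z=\bar\pi/\pi_p$. By convexity and \eqref{eq:DV},
\[\KL(\nu_p\|\pi_p)=\KL(\nu_p\|\bar\pi)+\E_{\nu_p}\log Z\le2\E_U\Delta_p(\nu^U)+\E_U\log\E_{\pi_p^{R_U}}Z.\]
Let $\beta=1-4\gamma$. For $R\supseteq R_0$, H\"older's inequality gives
\[\E_{\pi_p^R}Z\le\E_Up^{-|R\cap R_U|}\le\E_\nu p^{-|R\cap S|}\le p^{-|R_0|}\Big(e^K\,\E_\mu\big[\one[R_0\subseteq S]\,p^{-|(R\setminus R_0)\cap S|/\beta}\big]\Big)^\beta.\]
Apply \eqref{eq:EI} with $z=q^{-\alpha}$ on $R_0$, $z=p^{-1/\beta}$ on $R\setminus R_0$, and $z=1$ elsewhere. The last expectation is then at most $(eq)^{\alpha|R_0|}\exp(|R|qp^{-m/\beta})$. Since $p,q\ge1/n$, we have $(eq)^{\alpha\beta}\le\sigma$ and $qp^{-m/\beta}\le C\eta$. So $\log\E_{\pi_p^R}Z\le\beta K-|R_0|\log(p/\sigma)+C\eta|R|$.
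\end{proof}

Say that $(p,D)$ is \emph{valid} if all $\nu\ll\mu$ satisfy
\[\Phi_p(\nu)\le D+(1-3\gamma)H(\nu),\qquad\cV_{\Lambda p}(\nu)\le\delta\big(D+\gamma H(\nu)\big).\]
The pair $(p_0,Ck+\ell)$ is valid. For the first condition, use Lemma~\ref{lem:levels} and then Lemma~\ref{lem:glue} with point masses, which have $\Delta_{p_0}\le2k$ by \eqref{eq:ber}. For the second, the definition gives $\cV_{\Lambda p_0}\le4k\eta$.

Suppose $(p,D)$ is valid. Decompose any $\nu\ll\mu$ into regular measures by Lemma~\ref{lem:dec}. The objective is at most $2D-\gamma H$, and the trivial decomposition gives at least $-H(\nu)$. Hence
\begin{equation}\label{eq:cost}
\gamma\,\E_UH(\nu^U)\le2D+H(\nu).
\end{equation}
Convexity and Lemma~\ref{lem:pred} give $\cV_{\Lambda^3p}(\nu)\le L\eta(1+D+H(\nu))+L(\xi+\delta kq/p_0)$. Fix $C_1\ge2$ so that this $L$ satisfies $L\eta\le\gamma k^{-\zeta}\delta$. With $D_*=\ell+L(\xi/\delta+kq/p_0)$, we obtain
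\[\cV_{\Lambda^3p}(\nu)\le\delta\big(k^{-\zeta}D+D_*+\gamma H(\nu)\big).\]

Next, the chain rule, \eqref{eq:ber}, \eqref{eq:proj} and Lemma~\ref{lem:flat}(2) give
\[\Delta_{\Lambda^2p}(\nu^U)\le\Delta_{\Lambda p}(\nu^U)\le2\cV_{\Lambda p}(\nu^U)+n^{-10}.\]
If $\nu\le e^K\mu$, then Lemma~\ref{lem:glue}, validity, \eqref{eq:marg} and \eqref{eq:cost} yield
\begin{equation}\label{eq:round}
\Phi_{\Lambda^2p}(\nu)\le(1-4\gamma+C\delta)K+C\delta(D+1).
\end{equation}
By Lemma~\ref{lem:levels}, a general $\nu$ thus has $\Phi_{\Lambda^2p}(\nu)\le k^{-\zeta}D+\ell+(1-3\gamma)H(\nu)$. We have shown that $(\Lambda^2p,\ k^{-\zeta}D+D_*)$ is valid.

After $J$ rounds, $D\le CD_*$. Apply \eqref{eq:round} once more, and add noise up to density $\bar p$. For $\nu\le e^K\mu$ this gives
\[\KL(\nu_{\bar p}\|\pi_{\bar p})\le(1-3\gamma)K+C\delta D_*.\]
By \eqref{eq:par}, $\delta D_*\le L\xi$, and $\xi=\Lambda^{2J+3}p_*/\bar p$. This proves Lemma~\ref{lem:key}.\qed

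\section{Lower Bound on Domain Sparsification}

Let $N=\lfloor n/k\rfloor$. Choose $2\le j\le b$ attaining $p_*=\max_j(kN^{-h_j})^{1/j}$, and write $h=h_j$. A \emph{block} is a set of $jN$ elements arranged in $j$ rows of size $N$. Norms on a block or a row are taken with respect to the uniform probability measure. The following gadget is constructed in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:gadget}
For large $N$ there are a regular $j$-uniform multi-hypergraph $\cH$ on a block, with $N^h\le|\cH|\le2N^h$ and multiplicities at most $L$, and a number $\omega\in[1/L,1]$, with these properties.
\begin{enumerate}
\item The law $\beta=(1-\omega)\,(\text{uniform $j$-set})+\omega\,(\text{uniform edge})$ satisfies $g_\beta(z)\le\|z\|_m^j$ for all $z\ge0$.
\item Each set $A$ lies in at most $L|\cH|N^{-\alpha|A|}$ edges.
\item Pair each vertex of a given edge with a distinct random vertex outside it. With probability $\Omega(1)$, the alternating sum of the multiplicities of the $2^j$ transversals of these pairs is nonzero.
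\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Arrange $kN$ elements in $k$ rows, and group the rows into $\lfloor k/j\rfloor$ blocks. Let $\mu^0$ choose a uniform $j$-set from each block and a uniform element from each leftover row, independently. Let $\rho$ consist of independent uniform permutations of the blocks. Define $\mu^\rho$ in the same way, using the permuted copy of $\beta$ in each block. Write $g_0,g_\rho$ for their generating polynomials.

Both measures have marginals $1/N$ on these $kN$ elements. They satisfy \eqref{eq:EI} by Lemma~\ref{lem:gadget}(1), Maclaurin's inequality and AM--GM. Hence so does $\frac12(\mu^0+\mu^\rho)$. We show that the algorithm cannot distinguish this mixture from $\mu^0$.

Let $p=\min\{1,p_*\}/\ell^{C'}$ for a large constant $C'$, and let $s=\lceil pjN\rceil$. If the constant in the theorem is large in terms of $C'$, then $p\ge N^{-\alpha}$ and $j\le s\le jN/2$. Moreover, every allowed field has at most $s$ nonzero entries in at least half of the blocks. We claim that any field with this last property and $g_0(\lambda)>0$ satisfies
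\begin{equation}\label{eq:hidden}
\E_\rho\sqrt{g_\rho(\lambda)/g_0(\lambda)}\le e^{-\ell^3}.
\end{equation}

The ratio is a product of independent mean-one factors, one per block. Consider a block in which the support of $\lambda$ lies in a fixed $s$-set. Condition on the image $T$ of this set under the hidden permutation. The conditional mean of the factor is
\[Z=\binom sj^{-1}\binom{jN}j\sum_{B\subseteq T}\beta(B),\]
where $T$ is a uniform $s$-set. By Jensen's inequality and Cauchy--Schwarz, this block contributes at most $\E\sqrt Z\le1-\frac18(\E|Z-1|)^2$.

Generate $T$ by drawing $s$ disjoint random pairs and choosing one element from each by a fair sign. Given the pairs, $Z$ is a polynomial of degree at most $j$ in the signs. Let $Y$ count its nonzero coefficients of degree $j$, and put $\bar e=N^hp^j$. Each of these coefficients has absolute value $\Omega(\omega/\bar e)$. Lemma~\ref{lem:gadget}(3) and the multiplicity bound give $\E Y\ge\bar e/L$. Also, $Y$ is at most the number of edges spanned by the $2s$ paired elements. Summing over the intersections of two edges, Lemma~\ref{lem:gadget}(2) gives
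\[\E Y^2\le L\bar e^2\sum_{i=0}^j(pN^\alpha)^{-i}\le L\bar e^2.\]
By H\"older's inequality, $\E\sqrt Y\ge(\E Y)^{3/2}(\E Y^2)^{-1/2}\ge\sqrt{\bar e}/L$.

A polynomial $F$ of degree at most $j$ in fair signs satisfies $\|F\|_2\le e^j\|F\|_1$ \cite[Theorem 9.22]{OD}. Therefore $\E|Z-1|\ge1/(L\sqrt{\bar e})$. The left side of \eqref{eq:hidden} is thus at most $\exp(-k/(L\bar e))=\exp(-(p_*/p)^j/L)$. Here $L$ does not depend on $C'$, so \eqref{eq:hidden} follows.

On a query $\lambda$, the answers for $\mu^0$ and for the mixture can be coupled to differ with probability at most $g_\rho/(g_0+g_\rho)\le\sqrt{g_\rho/g_0}$. If $g_0(\lambda)=0$, both queries fail. The queries made on input $\mu^0$ are independent of $\rho$. So, averaged over $\rho$, the two executions differ with probability at most $e^{\ell^2-\ell^3}$.

Finally, \eqref{eq:hidden} with $\lambda=\one_S$ gives $\E_\rho\sum_S\sqrt{\mu^0(S)\mu^\rho(S)}\le e^{-\ell^3}$. For some $\rho$, then, the two inputs are at distance $1/2-o(1)$ and the two outputs are at distance $o(1)$. The error on one input is at least $1/4-o(1)$.
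\end{proof}

\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Condition on $U=\lceil\log_+(\nu(S)/\mu(S))\rceil$, and take $K_U=1+U-\log\PP[U]$. We have $\E U\le H(\nu)+2$. A nonnegative integer variable satisfies $\Ent(U)\le1+\log(1+\E U)$. So $\E K_U\le H(\nu)+4+\log(H(\nu)+3)$, which implies the claim for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Reweight the law of $W_{\Lambda p}$ by $\psi$. The result has relative entropy at most $M$ with respect to the original product measure. By Shearer's inequality, observing each coordinate independently with probability $1/\Lambda$ reduces this to at most $M/\Lambda$. The set $W_p$ can be generated from that observation. Its reweighted law has density $f=\E[\psi\mid W_p]/\E\psi$, so Pinsker's inequality gives $\E(1-f)_+\le\sqrt{M/(2\Lambda)}$. Since $f\ge e^{-M}$, we have $-\log f\le(M+1)(1-f)_+$. Thus $-\E\log f\le1$.
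\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
The chain, call it $P$, adds noise and then samples from the posterior. It is therefore reversible with respect to $\mu$ and positive semidefinite, and $H(\nu P)\le\KL(\nu_p\|\mu_p)$. We first show that
\begin{equation}\label{eq:contract}
\nu\le e^K\mu\ \text{ and }\ K\ge\log2\quad\Longrightarrow\quad H(\nu P)\le(1-2\gamma)K.
\end{equation}
Let $\pi^-=\pi_{p/\Lambda}$, with marginals $c_y\le2p/\Lambda$, and let $f=\mu_{p/\Lambda}/\pi^-$. By Lemma~\ref{lem:key}, we may assume $\E_{\pi^-}|f-1|\le\gamma^6$ and $\KL(\nu_p\|\pi_p)\le(1-3\gamma)K+\gamma^2$.

Let $\Pi$ be the law of $(T^-,T)$, where $T^-\sim\pi^-$ and $T\sim\pi_p$ is obtained by adding noise. Under the reweighted law $f(T^-)\Pi$, the set $T$ has law $\mu_p$.

Define another joint law $\mathsf Q$ as follows. Draw $T\sim\nu_p$, and let $r_y\ge p$ be the conditional probability of $y\in T$ given $T\cap[y-1]$. Keep each $y\in T$ in $T^-$ with probability $c_y/r_y$. Then $T^-\sim\pi^-$. In the chain rule for $\KL(\mathsf Q\|\Pi)$, coordinate $y$ has outcome probabilities $(c_y,r_y-c_y,1-r_y)$. As a function of $r_y$, its term vanishes together with its derivative at the marginal of $\pi_p$. Its second derivative is
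\[\frac1{r_y-c_y}+\frac1{1-r_y}\le\Big(1+\frac3\Lambda\Big)\Big(\frac1{r_y}+\frac1{1-r_y}\Big).\]
Hence $\KL(\mathsf Q\|\Pi)\le(1+3/\Lambda)\KL(\nu_p\|\pi_p)$.

Split $\mathsf Q$ according to the event $f(T^-)<1-\gamma^3$, whose probability is $\epsilon'\le\gamma^3$. On this event, the law of $T$ is at most $e^K\mu_p/\epsilon'$. On its complement, compare with $f\Pi$. Convexity and \eqref{eq:mix} give
\[\KL(\nu_p\|\mu_p)\le\KL(\mathsf Q\|\Pi)+\Ent(\epsilon')+2\gamma^3+\epsilon'\big(K+\log(1/\epsilon')\big),\]
which proves \eqref{eq:contract}.

Apply \eqref{eq:contract} to $\mu$ conditioned on a set of measure $e^{-K}\le1/2$. If $\varphi$ is the probability of leaving the set, then $(1-\varphi)K-\Ent(\varphi)\le(1-2\gamma)K$. This forces $\varphi\ge\gamma^2$. By Cheeger's inequality \cite{LP}, the spectral gap is at least $\gamma^4/2$. With Lemma~\ref{lem:levels}, \eqref{eq:contract} also gives $H(\nu P)\le(1-\gamma)H(\nu)+\ell$ for every $\nu$.

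Now start anywhere. The law of $W_p$ dominates $\pi^-$, which is close to $\mu_{p/\Lambda}$. So with probability $1-o(1)$, $W_p$ contains a set of $\mu$-weight at least $n^{-2k}$, and the next state has weight at least $n^{-4k}$. From such a state, $O(\ell/\gamma)$ steps bring $H$ below $2\ell/\gamma$. All but $1/10$ of the mass then has density at most $e^{O(\ell/\gamma)}$. By the gap bound, a further $O(\ell\gamma^{-5})$ steps bring the total variation distance below $1/4$. Repeating $O(\log(1/\epsilon))$ times finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
For $\alpha=1$ we have $j=h=2$. Take the complete bipartite graph between the two rows, and $\omega=1$. Property (1) is AM--GM, and (2) is immediate. The alternating sum in (3) is nonzero whenever both pairs meet both rows.

Let $\alpha<1$, so $1\le h<j$. Take the union of $\lceil N^{h-1}\rceil$ independent uniform $j$-partite perfect matchings of the rows.

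\emph{Counting edges.} Fix nonempty subsets $Y_1,\dots,Y_a$ of any $a$ distinct rows. Any $r$ specified $a$-tuples occur in specified matchings with probability at most $(e/N)^{(a-1)r}$. So the number $e(Y_1,\dots,Y_a)$ of edges meeting all these subsets is at least $r$ with probability at most $(CN^{h-a}\prod_i|Y_i|/r)^r$. There are at most $2^j(N+1)^{jD}$ choices of subsets of maximum size $D$. By a union bound, we can fix $\cH$ so that always
\begin{equation}\label{eq:edges}
e(Y_1,\dots,Y_a)\le C_2\log N\cdot\max\Big\{N^{h-a}\prod_i|Y_i|,\ \max_i|Y_i|\Big\}.
\end{equation}
Thus multiplicities are $O(\log N)$. Each $(j-1)$-set lies in $o(N)$ edges, so in (3) all the other transversals are non-edges with probability $1-o(1)$.

We next deduce that
\begin{equation}\label{eq:box}
e(Y_1,\dots,Y_j)\le C_2\log N\cdot N^h\prod_i(|Y_i|/N)^\alpha,
\end{equation}
which includes (2). Write $|Y_i|=N^{y_i}$ with $y_1\le\dots\le y_j$, and write the left side as $C_2\log N\cdot N^x$. We need $x\le h-\alpha j+\alpha\sum_iy_i$, and we may assume $x>0$. Let $a$ be the number of $y_i$ below $x$. If $a=j$, then \eqref{eq:edges} gives $x\le h-\sum_i(1-y_i)$, which suffices. Otherwise $x\le1$, and \eqref{eq:edges} gives $\sum_{i\le a}y_i\ge(x+a-h)_+$. So it is enough that the convex function
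\[F(x)=h-\alpha j+\alpha(j-a)x+\alpha(x+a-h)_+-x\]
is nonnegative on $[0,1]$. We have $F(0)\ge0$ and $F(1)\ge(1-\alpha)(h-1)\ge0$. Its slope changes from negative to positive only if $j-a=d$, and then at $x=h-a$. There $F=a-\alpha j+\alpha d(h-a)$, which is nonnegative by the third term in the definition of $h_j$.

\emph{Property (1).} For $z\ge0$ on a row, Markov's inequality and $\max z\le N^\alpha\|z\|_m$ give $\int_0^\infty\PP[z>x]^\alpha dx\le(1+\log N)\|z\|_m$. Integrating \eqref{eq:box} over level sets shows that a uniform edge $(x_1,\dots,x_j)$ satisfies
\begin{equation}\label{eq:norm}
\E\prod_iz_i(x_i)\le L\prod_i\|z_i\|_m.
\end{equation}
Now let $z\ge0$ be defined on the block, with $\|z\|_1=1$, and put $\Delta=\|z\|_m^j-1$. We claim that $\E\prod_iz(x_i)\le1+L\Delta$. If $\|z\|_m\ge2$, this follows from \eqref{eq:norm}.

Otherwise write $z=1+y+u$, where $y=(z-1)\one[z\le2]$ and $u=(z-1)\one[z>2]$. Pointwise, $y^2+u^m\le C(z^m-1-m(z-1))$. Hence $\|y\|_2^2+\|u\|_m^m\le C\Delta$. Expand the product. The linear terms sum to zero, since $\cH$ is regular. The other nonconstant terms are bounded as follows, using $|y|\le1$.
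\begin{itemize}
\item A term with no factor $u$ is at most $C\|y\|_2^2$.
\item A term with $1\le i<m$ factors $u$ is at most $C\|u\|_i^i\le C\|u\|_m^m$, by AM--GM.
\item A term with $i\ge m$ factors $u$ is at most $L\|u\|_m^i\le L\|u\|_m^m$, by \eqref{eq:norm}.
\end{itemize}
This proves the claim. The generating polynomial of a uniform $j$-set is at most $1$ at $z$, by Maclaurin's inequality. So $g_\beta(z)\le1+\omega L\Delta=\|z\|_m^j$ for $\omega=1/L$.
\end{proof}

\section{Conclusion}

With first-order marginals and sampling access to sparse external fields, the domain size for $(1/\alpha)$-entropically independent distributions is $t_*$ up to logarithmic factors. For $k\ll n$, the exponent of $k$ is a discontinuous function of $\alpha$, because correlated groups have integer sizes.

We have not determined the logarithmic factors or the best dependence on $\epsilon$ for a single field, and the lower bound assumes that $k$ and $n/k$ are at least polylogarithmic. The hard instances are mixtures, and we verify only entropic independence for them. They do not rule out smaller domains for fractionally log-concave distributions, or for algorithms that can also evaluate $\mu(S)$.

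\begin{thebibliography}{DKPRS17}
\bibitem[ALWZ21]{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics} 194, 2021.
\bibitem[Ana26]{Ana} N.~Anari. G{\aa}rding's theorem for posynomials. arXiv:2607.09168, 2026.
\bibitem[AD20]{AD} N.~Anari and M.~Derezi\'nski. Isotropy and log-concave polynomials: accelerated sampling and high-precision counting of matroid bases. FOCS 2020. arXiv:2004.09079.
\bibitem[ADVY22]{ADVY} N.~Anari, M.~Derezi\'nski, T.-D.~Vuong and E.~Yang. Domain sparsification of discrete distributions using entropic independence. ITCS 2022. arXiv:2109.06442.
\bibitem[AJKPV21]{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong. Entropic independence I: modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models. arXiv:2106.04105, 2021.
\bibitem[ALV22]{ALV} N.~Anari, Y.~P.~Liu and T.-D.~Vuong. Optimal sublinear sampling of spanning trees and determinantal point processes via average-case entropic independence. FOCS 2022. arXiv:2204.02570.
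\bibitem[Aus18]{Aus} T.~Austin. Measure concentration and the weak Pinsker property. \emph{Publ. Math. IH\'ES} 128, 2018. arXiv:1705.00302.
\bibitem[Der19]{Der} M.~Derezi\'nski. Fast determinantal point processes via distortion-free intermediate sampling. COLT 2019.
\bibitem[DKPRS17]{DKPRS} D.~Durfee, R.~Kyng, J.~Peebles, A.~B.~Rao and S.~Sachdeva. Sampling random spanning trees faster than matrix multiplication. STOC 2017.
\bibitem[LP17]{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.
\bibitem[MNSZ22]{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik. A second moment proof of the spread lemma. arXiv:2209.11347, 2022.
\bibitem[O'D14]{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
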